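\documentclass{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\newcommand{\F}{\mathbf{F}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\MinVol}{\operatorname{MinVol}}

\begin{document}

\title{On the behavior of $F$-structures under surgery}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{53C23, 57R65, 57S15}

\begin{abstract}
For every $c$ we construct closed manifolds that are obtained from a
sphere by surgeries of codimension at least $c$ and carry no
$F$-structure, not even one with fixed points. Their minimal volume is
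positive. Thus there is no fixed codimension in which surgery preserves
the existence of an $F$-structure or, in odd dimensions, the vanishing
of the minimal volume. The proof combines hyperbolization with repeated
localization, for finite $3$-groups, on the orbit space of an
$F$-structure.
\end{abstract}

\maketitle

\section{Introduction}

Positive scalar curvature survives surgeries of codimension at least
$3$, by the theorem of Gromov--Lawson \cite{GL} and Schoen--Yau
\cite{SY}. Weak forms of collapsing behave equally well. Petean
\cite{Pe} used the same surgeries to show that simply connected
manifolds of dimension at least $5$ have nonnegative Yamabe invariant.
The minimal volume entropy depends only on the image of the fundamental
class in the homology of the fundamental group, see Babenko \cite{Ba}
and Brunnbauer \cite{Bru}.

Much less is known about collapsing under bounds on the sectional
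curvature. Gromov's minimal volume $\MinVol(M)$ is the infimum of the
volumes of metrics on $M$ with $|\sec|\le 1$, see \cite{Gr}. Cheeger and
Gromov \cite{CG1,CG2} showed that a manifold of small minimal volume has
an $F$-structure, that is, a system of commuting local torus actions.
Paternain and Petean \cite{PP} showed that any $F$-structure, with fixed
points allowed, makes the minimal topological entropy vanish and gives a
volume collapse with curvature bounded below. They also proved that
$T$-structures, which are the $F$-structures that need no local
coverings, are preserved by connected sums in dimensions at least $3$
and exist on all closed simply connected $5$-manifolds.

This raises the question whether $F$-structures obey a surgery theorem.
Is there a number $c$ such that surgeries of codimension at least $c$
preserve the existence of an $F$-structure? One can ask the same about
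the vanishing of $\MinVol$ in odd dimensions, where the Euler
characteristic does not interfere. The classical obstructions
(characteristic numbers, simplicial volume, volume entropy, and gauge
theory in dimension $4$; see \cite{Gr,Ko}) give no counterexample. In
particular, they all vanish for an odd-dimensional manifold obtained
from a sphere by surgeries of codimension at least $3$, since such a
manifold bounds over its fundamental group.

We show that both questions have a negative answer, for every $c$.

\begin{thm}\label{main}
For every $c\ge 3$ there is a number $n_0$ with the following property.
In each dimension $n\ge n_0$ there is a closed oriented manifold $M^n$,
obtained from $S^n$ by surgeries of codimension at least $c$, such that
no closed oriented $n$-manifold which maps to $M$ with degree prime to
$3$ has an $F$-structure. In particular, $M$ has no $F$-structure and
$\MinVol(M)>0$.
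\end{thm}

By \cite{GL,SY}, these manifolds have metrics of positive scalar
curvature. Performing the surgeries one at a time gives the next
statement.

\begin{thm}\label{surgery}
Let $c\ge 3$ and let $n$ be sufficiently large.
\begin{enumerate}
\item[(i)] There is a closed $n$-manifold with an $F$-structure and a
surgery on it, of dimension at least $c$ and codimension at least $c$,
whose result has no $F$-structure.
\item[(ii)] If $n$ is odd, there is a closed $n$-manifold of zero
minimal volume and a surgery on it, of codimension at least $c$, whose
result has positive minimal volume.
\end{enumerate}
\end{thm}

Our examples have infinite fundamental group, and our value of $n_0$
grows very quickly with $c$. We do not decide whether every closed
simply connected manifold of dimension at least $5$ has an
$F$-structure.

Here is an outline of the argument. We take a negatively curved manifold
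$N$ which maps with degree one to a product of a sphere, tori and lens
spaces. We remove the handles of index less than $c-1$ from $N$ and let
$M$ be the double of what is left. The two halves of $M$ are
distinguished by a cohomology class $a$ of degree $c-1$, with
coefficients in a syzygy module of a finite $3$-group.

Suppose that $M$ has an $F$-structure with orbit space $Q$. Negative
curvature lets us treat classes from $N$ as classes on $Q$. If $a$ came
from $Q$ too, then so would the top class of $M$, although $\dim Q<n$.
The obstructions to bringing $a$ down to $Q$ have coefficients in free
modules. We remove them one at a time, each at the price of multiplying
by the top class of one factor of the product. This step is
Proposition~\ref{reduction}. It uses the localization principle of
Smith, Borel and Quillen \cite{Qu2}, and the filtration by powers of an
augmentation ideal, in the spirit of Curtis \cite{Cu} and Quillen
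\cite{Qu1}.

Throughout, $\F$ is the field with three elements. Cohomology is sheaf
cohomology, with coefficients in $\F$ unless others are shown, and
$\dim$ is the covering dimension.

\section{The orbit space of an $F$-structure}

\subsection{$F$-structures}

We use the description by an atlas, as in \cite{PP}.

\begin{defn}\label{F}
An \emph{$F$-structure} on a closed manifold $X$ consists of a finite
open cover $\{U_i\}$, finite normal coverings $\tilde U_i\to U_i$ with
deck groups $\Gamma_i$, and smooth actions of tori $T_i$ on $\tilde
U_i$, nontrivial on every component, such that the following holds.
\begin{enumerate}
\item[(a)] The actions of $T_i$ and $\Gamma_i$ combine to an action of a
semidirect product $T_i\rtimes\Gamma_i$.
\item[(b)] Let $I$ be a nonempty set of indices and $U_I=\bigcap_{i\in
I}U_i$. For $i\in I$ the preimage of $U_I$ in $\tilde U_i$ is
$T_i$-invariant, and the actions of the $T_i$ lift to commuting actions
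on the fibre product $\tilde U_I$ of these preimages over $U_I$.
\item[(c)] There is a smooth partition of unity $\{\rho_i\}$,
subordinate to $\{U_i\}$, such that the pullback of each $\rho_j$ to
each $\tilde U_i$ is $T_i$-invariant.
\end{enumerate}
\end{defn}

Thus $T_I\rtimes\Gamma_I$ acts on $\tilde U_I$, where $T_I=\prod_{i\in
I}T_i$ and $\Gamma_I=\prod_{i\in I}\Gamma_i$, and $\Gamma_I$ acts freely
with quotient $U_I$. The tori may have fixed points.

\begin{rem}
Condition (c) is often left out of the axioms and arranged afterwards,
by shrinking the atlas and averaging, see \cite[\S1]{CG1}. Invariant
cutoff functions are what one uses to build collapsing metrics. In this
paper an $F$-structure always includes (c).
\end{rem}

If $|\sec|\le 1$, small volume forces the injectivity radius to be small
everywhere. The following is therefore a consequence of
\cite[Theorem~0.1]{CG2} and \cite[\S1]{CG1}; see also \cite{CFG}.

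\begin{thm}[Cheeger--Gromov]\label{CG}
There is $\epsilon_n>0$ such that every closed $n$-manifold $X$ with
$\MinVol(X)<\epsilon_n$ has an $F$-structure.
\end{thm}

\subsection{The orbit space}

The next proposition contains all that we need about $F$-structures. The
important point is that the factor $4/3$ in (iii) is larger than $1$.

\begin{prop}\label{orbit}
Let $X^n$ be a closed manifold with an $F$-structure. There are a
compact metrizable space $Q$, a continuous surjection $\pi\colon X\to
Q$, and upper semicontinuous functions $r,h\colon Q\to\{1,2,\dots\}$
with the following properties.
\begin{enumerate}
\item[(i)] Each fibre $O_z=\pi^{-1}(z)$ is a closed connected
submanifold of dimension at most $r(z)$ and admits a flat metric.
\item[(ii)] $\dim\{r\ge j\}\le n-j$. In particular, $\dim Q\le n-1$.
\item[(iii)] $\dim\{h\ge j\}\le n+1-\frac43 j$.
\item[(iv)] If $z'$ is sufficiently close to $z$ and $h(z')=h(z)$, then
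the projection of a tubular neighborhood of $O_z$ induces an injection
$H^*(O_z)\to H^*(O_{z'})$.
\end{enumerate}
A negative bound in (ii) or (iii) means that the set is empty.
\end{prop}

\begin{proof}
By Sard's theorem there are arbitrarily small constants $\tau_i$ such
that, for every $I$ and $i\in I$, zero is a regular value of the map
with components $(\rho_j+\tau_j)-(\rho_i+\tau_i)$, $j\in I-\{i\}$. Let
$I(x)$ be the set of indices for which $\rho_i(x)+\tau_i$ is maximal. If
the $\tau_i$ are small, then $x\in U_{I(x)}$. For $y$ near $x$ we have
$I(y)\subset I(x)$.

Let $I=I(x)$ and choose a lift $\tilde x\in\tilde U_I$. The \emph{orbit}
of $x$ is the image of $T_I\tilde x$ in $X$. It is the quotient of a
torus by a finite group acting freely and affinely, so it is flat. By
(c), the set $I(x)$ is constant along an orbit. Hence the orbits form a
partition of $X$.

This equivalence relation is closed. Indeed, let $x_k\to x$ and $y_k\to
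y$, with $y_k$ in the orbit of $x_k$. After passing to a subsequence,
$I(x_k)$ is a fixed subset $J$ of $I(x)$. Since $T_J$ is compact,
suitable lifts of $x$ and $y$ lie in one $T_J$-orbit. Therefore the
space $Q$ of orbits is compact and metrizable.

Let $r(x)\ge1$ be the dimension of the principal $T_I$-orbits in the
component of $\tilde U_I$ containing $\tilde x$. Let $H_x$ be the
isotropy group of $\tilde x$ in $T_I\rtimes\Gamma_I$, and let
$S_x\subset H_x$ be the preimage of a Sylow $3$-subgroup of
$\pi_0(H_x)$. Let $\kappa(x)$ be the codimension of the subspace of
$T_{\tilde x}\tilde U_I$ fixed by $S_x$. This number is even, because
$S_x$ is an extension of a group of odd order by a torus. We set
\[
h(x)=\min\bigl(|I(x)|,r(x)\bigr)+\tfrac12\kappa(x).
\]
The functions $r$ and $h$ are constant on orbits, and (i) holds.

Now let $y$ be close to the orbit of $x$, and put $J=I(y)\subset I$.
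Then $r(y)\le r(x)$. If $r(y)<r(x)$, then also $|J|<|I|$, so the first
term of $h$ is strictly smaller at $y$. Choose a lift $\tilde
y\in\tilde U_I$. After moving $\tilde x$ in its
$T_I\rtimes\Gamma_I$-orbit, we may assume that $\tilde y$ lies in a
linear slice at $\tilde x$. Then the isotropy group $K$ of $\tilde y$ in
$T_I\rtimes\Gamma_I$ is contained in $H_x$. Since $\Gamma_{I-J}$ acts
freely, the group $H_y$ and its tangent representation can be identified
with the isotropy group of $\tilde y$ in $T_J\rtimes\Gamma_I$ and its
tangent representation. Thus $H_y\subset K\subset H_x$, and we may
choose $S_x$ so that $S_y\subset S_x$. The tangent representations of
$K$ at $\tilde x$ and $\tilde y$ are isomorphic. Hence
$\kappa(y)\le\kappa(x)$, and $r$ and $h$ are upper semicontinuous.

Suppose that $h(y)=h(x)$. Then $r(y)=r(x)$ and $\kappa(y)=\kappa(x)$. By
the first equality, $T_J$ and $T_I$ act on the component of $\tilde x$
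through the same quotient torus, so they have the same orbits there. By
the second, $S_y$ and $S_x$ fix the same vectors of the slice. In
particular, $S_x$ fixes $\tilde y$. So $S_x\subset K\subset H_x$, and
the index of $K$ in $H_x$ is finite and prime to $3$. The projection of
the orbit of $y$ to the orbit of $x$ is a covering whose degree is this
index. The transfer gives (iv).

It remains to count dimensions. Let $E$ be the slice representation of
$H_x$. Near $x$, the orbits with the same index set $I$ and the same
isotropy type form a manifold of dimension $\dim E^{H_x}-|I|+1$, by the
choice of the $\tau_i$. We have $\dim E^{H_x}\le n-\kappa(x)$. We also
have $\dim E^{H_x}\le n-r(x)$, because a neighborhood of zero in
$E^{H_x}$ embeds in an orbit space of dimension $n-r(x)$. So this
manifold has dimension at most
\[
n+1-|I|-\max\bigl(r(x),\kappa(x)\bigr)\le n-r(x).
\]
With $\mu=\min(|I|,r(x))$ we get
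\[
|I|+\max\bigl(r(x),\kappa(x)\bigr)\ge
\mu+\tfrac13\mu+\tfrac23\kappa(x)=\tfrac43h(x).
\]
The space $Q$ is a countable union of compact subsets of these
manifolds, on each of which $r$ and $h$ are constant. The sum theorem of
dimension theory gives (ii) and (iii).
\end{proof}

We put $\cK=R\pi_*\F$ and $\cH^t=R^t\pi_*\F$. The stalk of $\cH^t$ at
$z$ is $H^t(O_z)$, and $\cH^0=\F$. The map in (iv) sends the germ of a
local section at $z$ to its germ at $z'$. By Bieberbach's theorem there
are finitely many homotopy types of closed flat manifolds in each
dimension. Hence there are numbers $B(R)$, independent of $X$ and $n$,
such that
\begin{equation}\label{betti}
\dim_{\F}\cH^t_z\le B(R)\qquad\text{if } r(z)\le R.
\end{equation}

\subsection{Maps to manifolds of negative curvature}

\begin{lem}\label{negative}
Let $f\colon X\to N$ be a map to a closed connected manifold of negative
sectional curvature, with universal covering $\tilde N$. Let $\sigma\in
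H^d(N)$, $d\ge2$. There are an open set $\Omega\subset Q$ and a class
$\eta\in H^d_c(\Omega)$ such that
\begin{enumerate}
\item[(i)] over $\pi^{-1}(\Omega)$, the covering $\tilde X=f^*\tilde N$
is pulled back from a principal $\pi_1(N)$-covering of $\Omega$;
\item[(ii)] the class $\pi^*\eta\in H^d_c(\pi^{-1}(\Omega))$ maps to
$f^*\sigma\in H^d(X)$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\Omega$ be the set of orbits over which $\tilde X$ is trivial. Then
$\tilde X$ is also trivial over a tubular neighborhood of such an orbit.
Since $\pi$ is closed and has connected fibres, $\Omega$ is open and (i)
holds.

Let $\tilde x\in\tilde X$ lie over an orbit $O$ outside $\Omega$.
Consider the component of the preimage of $O$ that contains $\tilde x$.
Its stabilizer in $\pi_1(N)$ is nontrivial and virtually abelian. By
Preissmann's theorem it is infinite cyclic, so it has a unique axis
$A(\tilde x)\subset\tilde N$. At nearby points the stabilizer is a
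subgroup of this one. Thus $A$ is equivariant and locally constant over
the compact set $\pi^{-1}(Q-\Omega)$. In other words, it is a section of
a covering space of $X$ over this set. Hence it extends over
$\pi^{-1}(C')$, for some closed neighborhood $C'$ of $Q-\Omega$. Let
$C\subset\Omega$ be the complement of the interior of $C'$.

We now construct an equivariant map $\tilde X\to\tilde N$. We use that
sections of a bundle with Euclidean fibres exist and extend from closed
subsets. Over $C\cap C'$ the axes form a bundle of lines, and we choose
a section of it. Its pullback extends over $\pi^{-1}(C')$ as a section
of the bundle with fibres $A(\tilde x)$. The section itself extends over
$C$ as a section of the bundle with fibre $\tilde N$. Together these
define an equivariant map, and therefore a map $f_1\colon X\to N$
homotopic to $f$.

By construction, $f_1$ sends $\pi^{-1}(C')$ into a finite union $\Delta$
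of closed geodesics, and $f_1=\bar f\circ\pi$ on $\pi^{-1}(C)$ for some
$\bar f\colon (C,C\cap C')\to(N,\Delta)$. Since $d\ge 2$, the class
$\sigma$ lifts to $H^d(N,\Delta)$. Its pullback by $\bar f$ lies in
$H^d(C,C\cap C')=H^d_c(Q-C')$. We let $\eta$ be the image of this class
in $H^d_c(\Omega)$.
\end{proof}

\section{Localization on the orbit space}

In this section $X^n$ is a closed manifold with an $F$-structure,
$\Omega\subset Q$ is open, and $\tilde\Omega\to\Omega$ is a principal
$G$-covering, where $G$ is a finite group. We regard $\F[G]$-modules as
local systems on $\Omega$, and elements of $H^*(G)$ as classes in
$H^*(\Omega)$. We write
\[
P_\ell(G)=\F[G^{\ell+1}]
\]
for the standard free resolution of $\F$. It is natural in $G$.

\subsection{Simplicial sheaves}

Let $\cS$ be a simplicial sheaf of sets on $\Omega$. Its chain complex
$\F[\cS]$ is a complex of sheaves, which we place in cohomological
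degrees $\le0$. It has an augmentation $\F[\cS]\to\F$. For a complex
$\cG$ of sheaves of $\F$-vector spaces we put
\[
H^s(\cS;\cG)=\operatorname{Hom}\bigl(\F[\cS],\cG[s]\bigr),
\]
with morphisms taken in the derived category. For the final sheaf
$\cS=*$ this is $H^s(\Omega;\cG)$. Composition gives a natural pairing
\begin{equation}\label{pairing}
H^i_c(\Omega;\F[\cS])\otimes H^s(\cS;\cG)\to H^{i+s}_c(\Omega;\cG).
\end{equation}

\begin{defn}
We say that $\cS$ \emph{carries} a class $\eta\in H^i_c(\Omega)$ if
$\eta$ lifts to $H^i_c(\Omega;\F[\cS])$.
\end{defn}

One may think of $\cS$ as a space over $\Omega$, and of a class of
degree $n-D$ as a $D$-dimensional cycle in $X$ made of orbits. To carry
the class is to lift this cycle.

We need two standard facts. The first is the hypercovering theorem, see
\cite{Bro,Ja}. If $\cA$ is a sheaf of vector spaces, then every class in
$H^s(\cS;\cA)$ is represented by a simplicial map $\cS_1\to K(\cA,s)$,
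for some stalkwise weak equivalence $\cS_1\to\cS$. Such an $\cS_1$
carries the same classes as $\cS$.

The second concerns dimension. If $Z\subset\Omega$ is locally closed and
the complex $\cG$ lies in degrees $\le -e$, then
\begin{equation}\label{vanish}
H^i_c(Z;\cG)=0\qquad\text{for } i>\dim Z-e.
\end{equation}
Consequently, if $Z$ is closed in $\Omega$ and $\cG$ lies in degrees
$\le0$, then
\begin{equation}\label{trim}
H^i_c(\Omega-Z;\cG)\to H^i_c(\Omega;\cG)
\quad\text{is onto for } i>\dim Z.
\end{equation}

\begin{lem}\label{induced}
Let $\cG$ be a complex on a locally closed set $Z\subset\Omega$, and let
$\tilde Z\subset\tilde\Omega$ be the preimage of $Z$. Suppose that the
pullback of $\cG$ to $\tilde Z$ is a direct sum of subcomplexes
$\cG_\lambda$, indexed by a finite $G$-set, with
$g\cG_\lambda=\cG_{g\lambda}$. If $\omega\in H^*(G)$ restricts to zero
on every stabilizer $G_\lambda$, then $\omega$ annihilates
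$H^*_c(Z;\cG)$.
\end{lem}

\begin{proof}
The complex $\cG$ is a direct sum of direct images from the finite
coverings $\tilde Z/G_\lambda$, one for each orbit of indices. The class
$\omega$ acts on the cohomology of such a summand through its pullback
to $\tilde Z/G_\lambda$, which is zero.
\end{proof}

We will combine this with a consequence of the long exact sequence.
Suppose that a complex has a finite filtration and that $\omega_i$
annihilates the cohomology of its $i$-th quotient. Then $\prod\omega_i$
annihilates the cohomology of the complex.

\subsection{The reduction step}

\begin{prop}\label{reduction}
Let $G'$ be a finite group, and let $D\ge1$ and $\ell,s\ge0$ be
integers. There are a finite $3$-group $W$, a closed connected oriented
manifold $Y^m$ with a map to $BW$, and a class $\omega\in H^m(W)$ with
$\langle\omega,[Y]\rangle\ne0$, such that the following holds for all
$n$, $X$, $\Omega$ and all principal coverings with group $G=W\times
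G'$.

Suppose that $\cS$ carries $\eta\in H^{n-D-m}_c(\Omega)$, and let
\[
\varepsilon\in H^s\bigl(\cS;\cH^t\otimes P_\ell(G)\bigr).
\]
Then there is a map $\cS'\to\cS$ such that $\cS'$ carries
$\omega\eta\in H^{n-D}_c(\Omega)$ and the image of $\varepsilon$ in
$H^s\bigl(\cS';\cH^t\otimes P_\ell(G')\bigr)$ is zero.
\end{prop}

We abbreviate $\cA=\cH^t\otimes P_\ell(G)$ and $\cA'=\cH^t\otimes
P_\ell(G')$. The cases $s\ge1$ and $s=0$ require different groups $W$.

\begin{proof}[Proof for $s\ge1$]
Choose integers $j$ and $\nu$ with
\[
j>2^{D+1}B(D)\dim P_\ell(G'),\qquad 3^\nu\ge j,
\]
and let $W=(\Z/3)^\nu$. Then $H^*(W)$ is the free graded commutative
algebra on classes $x_1,\dots,x_\nu$ of degree $1$ and their Bocksteins
$u_1,\dots,u_\nu$. Let $e$ be the product of all nonzero linear
combinations of the $u_i$. It restricts to zero on every proper subgroup
of $W$. We set
\[
\omega=x_1\cdots x_\nu\,e^j.
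\]
Choose a monomial $u_1^{k_1}\cdots u_\nu^{k_\nu}$ that occurs in $e^j$,
and let $Y$ be the product of the lens spaces $S^{2k_i+1}/(\Z/3)$. All
other monomials of the same degree vanish on $Y$. Hence
$\langle\omega,[Y]\rangle\ne0$.

We may assume that $\varepsilon$ is given by a map $\cS\to K(\cA,s)$.
Over $K(\cA,s)$ there is the standard contractible principal bundle with
group $A=K(\cA,s-1)$. Let $\hat\cS\to\cS$ be its pullback. In the same
way, the composite $\cS\to K(\cA',s)$ gives a principal bundle
$\cS'\to\cS$ with group $A'=K(\cA',s-1)$, and there is an equivariant
map $\hat\cS\to\cS'$. By construction, the image of $\varepsilon$ in
$H^s(\cS';\cA')$ is zero. We have to show that $\cS'$ carries
$\omega\eta$.

Let $\cI\subset\F[A]$ and $\cI'\subset\F[A']$ be the augmentation
ideals, taken in each simplicial degree. Consider the complexes
\[
\hat\cG=\F[\hat\cS]\big/\cI^j\F[\hat\cS],\qquad
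\cG'=\F[\cS']\big/(\cI')^j\F[\cS'],
\]
and the maps $\hat\cG\to\cG'\to\F[\cS]$. In each degree $\hat\cS$ is an
$A$-torsor over $\cS$, and $A$ acts trivially on $\cI^i/\cI^{i+1}$.
Therefore the surjection $\hat\cG\to\F[\cS]$ has a kernel which is
filtered with quotients
\begin{equation}\label{layers}
(\cI^i/\cI^{i+1})\otimes\F[\cS],\qquad 1\le i<j,
\end{equation}
where the tensor product is taken degreewise. Moreover, $v\mapsto[v]-1$
identifies $\bigoplus_i\cI^i/\cI^{i+1}$, naturally in $A$, with the
symmetric algebra of $A$ modulo the cubes of elements of $A$, see
\cite{Qu1}.

Sort the basis elements of $P_\ell(G)$ by the $W$-coordinate of their
first entry. On $\tilde\Omega$ this splits $A$ as a sum $\bigoplus_{w\in
W}A_w$ of simplicial sheaves, which $G$ permutes through its projection
to $W$. So the pullback of \eqref{layers} splits into subcomplexes
indexed by the multisets of $i$ elements of $W$. Since $0<i<|W|$, none
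of these multisets is $W$-invariant. By Lemma~\ref{induced}, the class
$e$ annihilates the cohomology of \eqref{layers}. Hence $\omega$
annihilates the obstruction to lifting a class from
$H^*_c(\Omega;\F[\cS])$ to $H^*_c(\Omega;\hat\cG)$. It follows that
$\omega\eta$ lifts to $H_c^{n-D}(\Omega;\hat\cG)$, and so to
$H_c^{n-D}(\Omega;\cG')$.

Let $\Omega^\circ=\Omega\cap\{r\le D\}$. By Proposition~\ref{orbit}(ii)
and \eqref{trim}, the last lift comes from
$H^{n-D}_c(\Omega^\circ;\cG')$. In simplicial degree $k$, the sheaf $A'$
is a sum of $\binom{k}{s-1}$ copies of $\cA'$. For $k\le D$ its stalks
on $\Omega^\circ$ have dimension less than $j/2$, by \eqref{betti}.
Hence $(\cI')^j=0$ on $\Omega^\circ$ in these degrees. Thus the kernel
of $\F[\cS']\to\cG'$, restricted to $\Omega^\circ$, lies in
cohomological degrees $\le-D-1$. By \eqref{vanish} it has no compactly
supported cohomology in degree $n-D+1$. So our class lifts to
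$H^{n-D}_c(\Omega^\circ;\F[\cS'])$, and $\cS'$ carries $\omega\eta$.
\end{proof}

\begin{proof}[Proof for $s=0$]
Let $m=3D$, and choose $\nu$ with $3^\nu>B(4D)\,|G'|$. Let
$W=(\Z/3^\nu)^m$, and let $x_1,\dots,x_m\in H^1(W)$ be the coordinates
reduced modulo $3$. Each $x_i$ vanishes on every subgroup of order less
than $3^\nu$. We set $\omega=x_1\cdots x_m$ and let $Y$ be the
$m$-torus, with the reduction map $\Z^m\to W$.

The class $\varepsilon$ is a map from $\cS$ to the sheaf $\cA$, viewed
as a constant simplicial object. Let $\cS'\subset\cS$ be the preimage of
the zero section of $\cA'$, and let $\cG=\F[\cS]/\F[\cS']$. The image of
$\varepsilon$ in $H^0(\cS';\cA')$ is zero.

By Proposition~\ref{orbit}, the closed sets $\{r>4D\}$ and $\{h>3D\}$
both have dimension less than $n-4D$, which is the degree of $\eta$. Let
$\Omega^\circ$ be the complement of their union in $\Omega$. By
\eqref{trim}, the class $\eta$ lifts to
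$H^{n-4D}_c(\Omega^\circ;\F[\cS])$. So it suffices to show that $\omega$
annihilates $H^*_c(\Omega^\circ;\cG)$. The open sets $\{h\le i\}$ filter
$\Omega^\circ$ with differences
\[
Z_i=\Omega^\circ\cap\{h=i\},\qquad 1\le i\le m.
\]
It is therefore enough to show that $x_i$ annihilates $H^*_c(Z_i;\cG)$.

Let $\xi$ be a germ of a simplex of $\cS$ at a point of $\tilde Z_i$
lying over $z$. Then $\varepsilon(\xi)\in\cH^t_z\otimes P_\ell(G)$. Let
$E(\xi)$ be the smallest subspace $E\subset P_\ell(G)$ with
$\varepsilon(\xi)\in\cH^t_z\otimes E$. It has dimension at most $B(4D)$
and is unchanged by simplicial operators. By
Proposition~\ref{orbit}(iv), it is locally constant along $\tilde Z_i$.
The germ $\xi$ belongs to $\cS'$ exactly when $E(\xi)$ maps to zero in
$P_\ell(G')$. Hence the pullback of $\cG$ to $\tilde Z_i$ is a direct
sum indexed by the $G$-set of subspaces $E\subset P_\ell(G)$ that have
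dimension at most $B(4D)$ and nonzero image in $P_\ell(G')$.

Let $H\subset G$ be the stabilizer of such a subspace $E$, and put
$H_0=H\cap W$. The ring $\F[H_0]$ is local, and $P_\ell(G)$ is a free
module over it. The radical of this module maps to zero in $P_\ell(G')$.
So $E$ contains an element outside the radical, and such an element
generates a free submodule. Thus $|H_0|\le\dim E$, and
\[
|H|\le B(4D)\,|G'|<3^\nu .
\]
Hence $x_i$ vanishes on $H$, and Lemma~\ref{induced} completes the
proof.
\end{proof}

\section{Proof of the main theorem}

We use Ontaneda's Riemannian version \cite{On} of the hyperbolization
procedure of Gromov and Charney--Davis \cite{CD}.

\begin{thm}[Ontaneda]\label{hyp}
Every closed connected oriented smooth manifold receives a map of degree
one from a closed connected oriented Riemannian manifold of negative
sectional curvature.
\end{thm}

\subsection{The manifold $M$}

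Let $q=c-1$. List the pairs $(\ell,t)$ with $1\le\ell\le q$ and $0\le
t\le\ell$ in increasing lexicographic order as
$(\ell_1,t_1),\dots,(\ell_L,t_L)$. We begin with
\[
G_0=(\Z/3)^q,\qquad Y_0=T^q,\qquad \omega_0=x_1\cdots x_q\in
H^q(G_0),\qquad D_0=q.
\]
For $i=1,\dots,L$ we apply Proposition~\ref{reduction} to the group
$G_{i-1}$, the number $D_{i-1}$, the module $P_{\ell_i-1}$ and the
degree $s=\ell_i-t_i$. This gives $W_i$, $Y_i$ and $\omega_i$. We put
\[
G_i=W_i\times G_{i-1},\qquad D_i=D_{i-1}+\dim Y_i.
\]
All these choices depend only on $c$. Let $n_0=D_L+2$ and $n\ge n_0$.

By Theorem~\ref{hyp} there is a negatively curved manifold $N^n$ with a
map of degree one to
\[
S^{n-D_L}\times Y_L\times\dots\times Y_0 .
\]
This gives a homomorphism $\pi_1(N)\to G_L$. If $\sigma\in H^{n-D_L}(N)$
is the pullback of a generator from the sphere, then
\begin{equation}\label{top}
\langle\sigma\,\omega_L\cdots\omega_1\omega_0,[N]\rangle\ne0 .
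\end{equation}

Choose a handle decomposition of $N$, ordered by index, with a single
$n$-handle. Let $N'$ be the union of the handles of index less than $q$,
and let $V$ be the closure of $N-N'$. We define
\[
M=\partial(V\times[0,1])=V_+\cup V_-,
\]
the double of $V$, and denote by $p\colon M\to V\subset N$ the folding
map.

Turned upside down, $V$ has one $0$-handle and no handles of index
greater than $n-q$. The same is true of $V\times[0,1]$. A handle of
index $\lambda\ge1$ changes the boundary of this $(n+1)$-manifold by a
surgery of dimension $\lambda-1$ and codimension $n-\lambda+1$. Hence
$M$ is obtained from $S^n$ by surgeries of codimension at least $q+1=c$.

\subsection{The class $a$}

Let $\Lambda_0(G)=\F$, and for $\ell\ge1$ let $\Lambda_\ell(G)$ be the
image of $P_\ell(G)\to P_{\ell-1}(G)$. There are exact sequences
\begin{equation}\label{syzygy}
0\to\Lambda_\ell(G)\to P_{\ell-1}(G)\to\Lambda_{\ell-1}(G)\to0,
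\end{equation}
natural in $G$. The cocycle $P_q(G_L)\to\Lambda_q(G_L)$ defines a class
$\theta\in H^q(G_L;\Lambda_q(G_L))$. A cocycle for $\omega_0$ factors
through a homomorphism $\gamma\colon\Lambda_q(G_0)\to\F$. We also write
$\gamma$ for its composite with $\Lambda_q(G_L)\to\Lambda_q(G_0)$, so
that $\gamma\theta=\omega_0$.

The manifold $N'$ has no cohomology in degree $q$, with any local
coefficients. So the pullback of $\theta$ to $N$ lifts to
\[
H^q(N,N';\Lambda_q(G_L))\cong H^q(V,\partial V;\Lambda_q(G_L))\cong
H^q(M,V_-;\Lambda_q(G_L)).
\]
Let $a\in H^q(M;\Lambda_q(G_L))$ be the image of such a lift. For every
$\zeta\in H^{n-q}(N)$, both $\langle p^*\zeta\cdot\gamma a,[M]\rangle$
and $\langle\zeta\omega_0,[N]\rangle$ are computed by one and the same
class on $(V,\partial V)$. By \eqref{top},
\begin{equation}\label{nonzero}
\langle p^*(\sigma\,\omega_L\cdots\omega_1)\cdot\gamma a,[M]\rangle\ne0.
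\end{equation}

\subsection{The obstruction}

\begin{proof}[Proof of Theorem~\ref{main}]
Suppose that $X\to M$ has degree prime to $3$ and that $X$ has an
$F$-structure. Let $f\colon X\to N$ be the composite with $p$.
Lemma~\ref{negative} gives an open set $\Omega\subset Q$ with a
principal $G_L$-covering, and a class $\eta_L\in H^{n-D_L}_c(\Omega)$
which maps to $f^*\sigma$. We define
\[
\eta_{i-1}=\omega_i\eta_i\in H^{n-D_{i-1}}_c(\Omega),\qquad
i=L,\dots,1.
\]
The pullback of $a$ to $\pi^{-1}(\Omega)$ is a class
\[
a_q\in H^q\bigl(\Omega;\cK\otimes\Lambda_q(G_L)\bigr).
\]
Since $\pi$ is proper, $H^n_c(\Omega;\cK)=H^n_c(\pi^{-1}(\Omega))$. By
\eqref{nonzero}, the image of $\eta_0\cdot\gamma a_q$ in $H^n(X)$ is
nonzero on $[X]$. Therefore
\begin{equation}\label{final}
\eta_0\cdot\gamma a_q\ne0\quad\text{in } H^n_c(\Omega;\cK).
\end{equation}

We now construct simplicial sheaves
$*=\cS_L\leftarrow\cS_{L-1}\leftarrow\dots\leftarrow\cS_0$ such that
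$\cS_i$ carries $\eta_i$. At stage $i$ the modules $P_\ell$ and
$\Lambda_\ell$ are those of the group $G_i$. A class keeps its name when
we pass to a lower stage.

Suppose that we have reached the stage $i$ with
$(\ell_i,t_i)=(\ell,\ell)$, and that we have a class $a_\ell\in
H^\ell(\cS_i;\cK\otimes\Lambda_\ell)$. This holds at the start, with
$i=L$ and $\ell=q$. Let $b$ be the image of $a_\ell$ in
$H^\ell(\cS_i;\cK\otimes P_{\ell-1})$. Since $\F[\cS_i]$ lies in degrees
$\le0$, the class $b$ lifts to the truncation $\tau^{\le\ell}\cK\otimes
P_{\ell-1}$.

Assume that at the stage $k$ with $(\ell_k,t_k)=(\ell,t)$ the class $b$
lifts to $\tau^{\le t}\cK\otimes P_{\ell-1}$. The obstruction to lifting
it further, to $\tau^{\le t-1}\cK\otimes P_{\ell-1}$, is a class
\[
\varepsilon\in H^{\ell-t}\bigl(\cS_k;\cH^t\otimes P_{\ell-1}(G_k)\bigr).
\]
By the choice of $W_k$ and $\omega_k$, Proposition~\ref{reduction} gives
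$\cS_{k-1}\to\cS_k$ such that $\cS_{k-1}$ carries $\eta_{k-1}$ and the
obstruction vanishes at stage $k-1$. We do this for $t=\ell,\dots,0$.
Since $\tau^{\le-1}\cK=0$, the class $b$ has then become zero. By
\eqref{syzygy}, we now have $a_\ell=\delta a_{\ell-1}$, where $\delta$
is the connecting homomorphism and $a_{\ell-1}$ is a class of degree
$\ell-1$ with coefficients in $\cK\otimes\Lambda_{\ell-1}$. If $\ell>1$,
we repeat the procedure with $a_{\ell-1}$.

At stage $0$ we obtain $a_q=\delta^qa_0$, where
\[
a_0\in H^0(\cS_0;\cK)=H^0(\cS_0;\cH^0)=H^0(\cS_0;\F).
\]
The map $\F\to\cK$ commutes with the connecting homomorphisms and with
$\gamma$. Hence the image of $\gamma a_q$ in $H^q(\cS_0;\cK)$ comes from
$H^q(\cS_0;\F)$. Using \eqref{pairing}, we pair it with a lift of
$\eta_0$ to $H^{n-q}_c(\Omega;\F[\cS_0])$. We conclude that
$\eta_0\cdot\gamma a_q$ lies in the image of $H^n_c(\Omega;\F)$. This
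group is zero, because $\dim\Omega\le n-1$. This contradicts
\eqref{final}.

So $X$ has no $F$-structure. Taking $X=M$, we get
$\MinVol(M)\ge\epsilon_n$ from Theorem~\ref{CG}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{surgery}]
(i) Let $V_0$ be the union of the handles of $V\times[0,1]$ of index at
most $c$. If $n$ is large compared with $c$, then $V_0$ is a thickening
of a $c$-dimensional complex in the stable range. By \cite{Wa} it is a
product $V_1\times D^2$. Rotation of $D^2$ is a nontrivial circle action
on the connected manifold $\partial V_0$, which therefore has an
$F$-structure. The remaining handles lead from $\partial V_0$ to $M$ by
surgeries of dimension at least $c$ and codimension at least $c$. We
take the first of them whose result has no $F$-structure.

(ii) For odd $n$ we have $\MinVol(S^n)=0$, as one sees by shrinking the
fibres of the Hopf fibration. In the sequence of surgeries leading from
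$S^n$ to $M$, we take the first one whose result has positive minimal
volume.
\end{proof}

\end{document}
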